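\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\title[Positive Lyapunov exponents under conjugacy]{Topological invariance of
positive Lyapunov exponents: low smoothness, uniformity and pointwise exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sign of the Lyapunov exponent of a non-atomic measure is a
topological invariant of $C^2$ interval maps with non-flat critical points, and
that this fails in class $C^{1+\alpha}$. We also prove a uniform version. A
conjecture of Bruin and Luzzatto on upper pointwise exponents turns out to be
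false, although positivity of these exponents is preserved outside a set of
Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Statement of results}

Let $f:I\to I$ be a $C^1$ map of a compact interval whose critical set
$\C=\C_f$ is finite and non-empty. We write $f\in\A$ if
\begin{itemize}
\item[(A1)] for each $c\in\C$ there is $\ell_c>1$ with
$|Df(x)|\asymp|x-c|^{\ell_c-1}$ near $c$;
\item[(A2)] $\log|Df|=u+u_*$, where $u$ is absolutely continuous on $I$ and
$u_*$ is concave on each component of $I\setminus\C$.
\end{itemize}
Every $C^2$ map with non-flat critical points is in $\A$; take
$u_*=\sum_c(\ell_c-1)\log|x-c|$. Here non-flat has its usual meaning: near $c$
we have $f=f(c)\pm|\phi|^{\ell_c}$ for a $C^2$ diffeomorphism $\phi$ with
$\phi(c)=0$. One may replace $C^2$ by $C^{1+\mathrm{Lip}}$ in both places. Let
$\M$ be the set of ergodic invariant probability measures, and let
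$\lambda(\mu)=\int\log|Df|\,d\mu$ be the Lyapunov exponent of $\mu\in\M$.

Bruin and Luzzatto \cite{BL} proved that for $C^3$ maps with non-flat critical
points, topological conjugacy preserves the sign of $\lambda(\mu)$ when $\mu$ is
non-atomic.\footnote{They define non-flatness by
$|f(x)-f(c)|\asymp|x-c|^\ell$, but the distortion theorems that they apply
require a normal form like the one above.} They observed that by the work of
Todd \cite{T}, $C^{2+\eps}$ is enough for unimodal maps. Our first result needs
much less smoothness.

\begin{theorem}\label{t1}
Let $f,g\in\A$ and let $h$ be a homeomorphism with $h\circ f=g\circ h$ and
$h(\C_f)=\C_g$. If $\mu\in\M$ is non-atomic, then $\lambda(\mu)$ and
$\lambda(h_*\mu)$ are both positive or both zero.
\end{theorem}

The condition $h(\C_f)=\C_g$ is automatic when all critical points are turning
points. It is not written in \cite{BL}, but it is needed there too, as part (b)
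below shows. Part (a) shows that Theorem~\ref{t1} is sharp on the H\"older scale.

\begin{proposition}\label{sharp}
Let $f(x)=x(3-4x)^2$ on $[0,1]$. There is a map $g$ conjugate to $f$, and a
non-atomic measure with exponent $\log3$ for $f$ whose image has exponent $0$
for $g$, of each of the following kinds:
\begin{itemize}
\item[(a)] $g$ is $C^{1+\alpha}$ for every $\alpha<1$, and its only critical
points are two quadratic turning points, near which it is analytic;
\item[(b)] $g$ is a polynomial with a critical point of inflection.
\end{itemize}
\end{proposition}

It is asked in \cite{BL} whether \emph{uniform} positivity of the exponents of
all invariant measures is a topological invariant of $C^2$ interval maps, as it
is of rational maps \cite{PRS}. Building on \cite{NP}, Rivera-Letelier \cite{R}
proved this for topologically exact $C^3$ maps with only hyperbolic repelling
periodic orbits. In \cite{PR}, $C^2$ maps are treated under an additional
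bounded distortion hypothesis. We need neither exactness nor such a hypothesis,
and we compare the exponents one measure, and even one orbit, at a time.

Write $x_k=f^k(x)$, and let $B(x,r)$ denote a closed ball in $I$. Let
$R_n(x,\delta)$ be the largest $r\le\delta$ such that
$f^k(B(x,r))\subset B(x_k,\delta)$ for $0\le k\le n$. Put
\[
\beta(x)=\sup_{\delta>0}\ \limsup_{n\to\infty}\frac1n\log\frac1{R_n(x,\delta)},
\qquad
\lambda_+(x)=\limsup_{n\to\infty}\frac1n\log|Df^n(x)|.
\]
Thus $\beta$ is the version of the upper Lyapunov exponent $\lambda_+$ in which
small intervals replace tangent vectors. We indicate the map by an index when
necessary.

\begin{theorem}\label{t2}
Let $f,g,h$ be as in Theorem~\ref{t1}, and assume that $h$ maps the set of
hyperbolic repelling periodic points of $f$ onto that of $g$. For each $\eps>0$
there is $\eps'>0$ such that, for all $x\in I$ and all $\mu\in\M$,
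\[
\beta_f(x)>\eps\ \Rightarrow\ \beta_g(h(x))>\eps',
\qquad
\lambda(\mu)>\eps\ \Rightarrow\ \lambda(h_*\mu)>\eps'.
\]
\end{theorem}

The assumption on periodic points is clearly necessary. In particular, the
condition $\inf_{\M}\lambda>0$ is preserved by such conjugacies between $C^2$
maps, which answers the question above.

Bruin and Luzzatto conjectured that conjugacy preserves the sign of
$\lambda_+(x)$ at every point that is not attracted to a periodic orbit
\cite[Conjecture 1]{BL}. This is nearly true. Let $d(x)$ be the distance from
$x$ to $\C$, and call $x$ \emph{slowly recurrent} if its orbit misses $\C$ and
$\frac1n\log d(x_n)\to0$.

\begin{theorem}\label{t3}
In the setting of Theorem~\ref{t2}, let $\mathcal E$ be the set of $x$ for which
exactly one of $\lambda_+^f(x)$ and $\lambda_+^g(h(x))$ is positive. Then
$\mathcal E$ and $h(\mathcal E)$ have Hausdorff dimension zero. If $x$ and $h(x)$
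are both slowly recurrent, then $x\notin\mathcal E$.
\end{theorem}

However, the conjecture itself is false, even for analytic unimodal maps with
negative Schwarzian derivative and quadratic critical point.

\begin{theorem}\label{t4}
There are $a,a'\in(0,1)$ such that $f(x)=4ax(1-x)$ and $g(x)=a'\sin\pi x$ are
conjugate by a homeomorphism $h$ of $[0,1]$, all their periodic orbits are
hyperbolic repelling, and the following holds. For some point $x$, neither
precritical nor attracted to a periodic orbit, one of $\lambda_+^f(x)$ and
$\lambda^g_+(h(x))$ is zero and the other is positive.
\end{theorem}

As in \cite{BL}, we prove Theorem~\ref{t1} by characterising positivity in
topological terms. The negative Schwarzian property used there is unavailable
in $\A$. Instead we bound cross-ratio distortion on average, in terms of $\mu$
itself; the real bounds of \cite{SV} are not used. In Theorem~\ref{t2} we use
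pull-backs of bounded criticality, following \cite{NP,PRo,PRS}. Their relation
to positive upper exponents appears in \cite{GPR,LPS}. We do not treat flat
critical points, or derivatives that are merely of bounded variation, and we
obtain no explicit value for $\eps'$.

\section{Proof of Theorem \ref{t1}}

A \emph{homterval} is a non-degenerate interval on which all iterates of $f$ are
injective.

\begin{lemma}\label{known}
If $\mu\in\M$ is non-atomic, then $\lambda(\mu)\ge0$ and the union of all
homtervals has measure zero.
\end{lemma}

\begin{proof}
An ergodic measure with negative exponent is carried by an attracting periodic
orbit. This is due to Przytycki \cite{P}; see \cite[Appendix A]{R} for $C^1$
maps. A homterval is either wandering or consists of points asymptotic to
periodic orbits \cite[Lemma II.3.1]{MS}. So its interior contains no recurrent
non-periodic point. The union of the homtervals differs from the union of their
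interiors by a countable set.
\end{proof}

We first describe the effect of one iterate on a small interval. Put
$M=\max\{1,\sup\log|Df|\}$, $\ell_-=\min\ell_c$ and $\ell_+=\max\ell_c$. For a
non-degenerate interval $T\ni x$ let $\sigma_x(T)=-\log\sup_{z\in T}|z-x|$.

Fix $\kappa\in(0,1)$. The constants $C_0,C_1$ below depend only on $f$, while
$\eta$ and $b_0$ depend on $\kappa$ as well. Call $x$ \emph{deep} if
$|x-c|<\eta$ for some $c\in\C$. Define
\begin{align*}
\psi_x^\pm(s)&=s+\log|Df(x)|\pm\kappa&&\text{if $x$ is not deep},\\
\psi_x^\pm(s)&=\max\{s/\ell_c,\ s+\log|Df(x)|\pm C_1\}\pm C_0&&\text{if $x$ is deep}.
\end{align*}
Let $\err(x)=\kappa$ in the first case and $\err(x)=C_0+C_1$ in the second.
The functions $\psi_x^\pm$ are increasing, convex and $1$-Lipschitz, and
$0\le\psi_x^+-\psi^-_x\le2\err(x)$. By \emph{slope} we always mean right
derivative.

\begin{lemma}\label{step}
The constants can be chosen, with $e^{-b_0}<\eta$, so that the following hold.
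In (a) and (b), $T\ni x$ is any interval with $\sigma_x(T)\ge b_0$.
\begin{itemize}
\item[(a)] $\psi_x^-(\sigma_{f(x)}(fT))<\sigma_x(T)<\psi_x^+(\sigma_{f(x)}(fT))$.
\item[(b)] $|fT|\ge e^{-\err(x)}|Df(x)||T|$. If $|T|\le2d(x)$, then also
$|fT|\le e^{\err(x)}|Df(x)||T|$.
\item[(c)] Let $x$ be deep. If $c\in B(x,e^{-\psi_x^-(s)})$, then $\psi_x^-$ has
slope $1/\ell_c$ at $s$. If $\psi_x^+$ has slope $1/\ell_c$ at $s$, then
$c\in B(x,e^{-\psi_x^+(s)})$.
\item[(d)] $\sum_{k<n}\err(x_k)\le2\kappa n+O(1)$, uniformly over all $x$ that
are not attracted to a periodic critical point.
\end{itemize}
\end{lemma}

\begin{proof}
For $T$ near $c$, (A1) gives $|fT|\asymp|T|\max\{|T|,|x-c|\}^{\ell_c-1}$. Hence
\[
\sigma_{f(x)}(fT)=\min\{\ell_c\sigma_x(T),\ \sigma_x(T)-\log|Df(x)|\}+O(1).
\]
This gives (a) and (b) at deep points if $C_0$ is large. Now take
$C_1>(\ell_+-1)C_0+C'$, where $C'$ bounds
$\big|\log|Df(x)|-(\ell_c-1)\log|x-c|\big|$ near $c$. Then (c) follows by
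comparing the two terms in the maximum.

If $c$ is not periodic, the minimal time between two visits to $B(c,\eta)$ tends
to infinity as $\eta\to0$. If $c$ is periodic, $B(c,\eta)$ lies in its basin for
small $\eta$. So (d) holds for small $\eta$. Finally, (a) and (b) hold at the
other points for large $b_0$, by uniform continuity of $\log|Df|$ away from $\C$.
\end{proof}

Two consequences of (a) will be used repeatedly. Let $V$ be the component of
$f^{-1}(B(f(x),e^{-s}))$ containing $x$. Then
\begin{align}
B(x,e^{-t})&\subset V&&\text{if }t\ge\max\{\psi_x^+(s),b_0\},\label{inner}\\
V&\subset B(x,e^{-\psi_x^-(s)})&&\text{if }\psi_x^-(s)\ge b_0.\label{outer}
\end{align}
Indeed, if \eqref{outer} failed, a subinterval $T\subset V$ with
$\sigma_x(T)=\psi_x^-(s)$ would contradict (a).

Next we turn to distortion. If $T\setminus J$ has two components $T^-,T^+$, put
$\crr(T,J)=|T||J|/(|T^-||T^+|)$. Let
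\[
\omega(T)=2\inf_{a\in\R}\int_T|Du-a|.
\]
The approximation of $Du$ in the next proof is borrowed from the theory of
circle maps, see \cite{KO}.

\begin{lemma}\label{cross}
If $T\cap\C=\emptyset$, then $\crr(fT',fJ)\ge e^{-\omega(T)}\crr(T',J)$ for all
$J\subset T'\subset T$. For each $\zeta>0$ there is $\varphi\ge0$ with
$\int_I\varphi<\zeta$ such that $\omega(T)\le\int_T\varphi$ for all sufficiently
short $T$.
\end{lemma}

\begin{proof}
Let $\Upsilon$ be a primitive of $e^{u_*(x)+ax}$ on $T$. As $\log D\Upsilon$ is
concave, $\Upsilon$ is a locally uniform limit of maps with non-positive
Schwarzian derivative, so it does not decrease cross-ratios. The oscillation of
$\log(|Df|/D\Upsilon)=u-ax$ on $T$ is at most $\int_T|Du-a|$. This proves the
first claim. For the second, take a continuous function $u_1$ close to $Du$ in
$L^1$, let $a$ be a value of $u_1$ on $T$, and let $\varphi$ be $2|Du-u_1|$ plus
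a small constant.
\end{proof}

Suppose that $f^n:T\to S$ is a diffeomorphism of open intervals, and put
$\Lambda=\sum_{k<n}\omega(f^kT)$. Let
$\rho_{(a,b)}(y)=(y-a)^{-1}+(b-y)^{-1}$. Shrinking $J$ to a point gives
\begin{equation}\label{metric}
|Df^n(y)|\ge e^{-\Lambda}\rho_T(y)/\rho_S(f^n(y)).
\end{equation}
Write $RQ$ for the open interval concentric with $Q$ and $R$ times as long. The
Koebe Principle \cite[Theorem IV.1.2]{MS} gives the following. For each
$\theta>0$ there is $\Lambda_0>0$ such that, for all large $R$, if
$\Lambda\le\Lambda_0$ and $S=RQ$, then $\log|Df^n|$ varies by at most $\theta$ on
$(f^n|_T)^{-1}(Q)$.

Let $(\hat I,\hat f,\hat\mu)$ be the natural extension of $(I,f,\mu)$. Its points
are backward orbits $\hat x=(x_0,x_{-1},\dots)$. For an interval $S\ni x_0$, let
$S_k$ be the component of $f^{-k}(S)$ containing $x_{-k}$. Call $\hat x$
\emph{regular} if $x_0$ has a neighbourhood $S$ such that $S_k\cap\C=\emptyset$
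for all $k\ge1$ and $|S_k|\to0$.

\begin{proposition}\label{regular}
Let $f\in\A$ and let $\mu\in\M$ be non-atomic. Then $\lambda(\mu)>0$ if and only
if $\hat\mu$-almost every $\hat x$ is regular.
\end{proposition}

The ``only if'' part is the unstable manifold theorem, see \cite{L,D}. We
include its short proof because our maps are less smooth.

\begin{proof}
Let $\lambda=\lambda(\mu)>0$. By (A1), $\log d$ is integrable. So for almost
every $\hat x$ we have $\log|Df^k(x_{-k})|=\lambda k+o(k)$ and
$\log d(x_{-k})=o(k)$. Take $\kappa\le\lambda/8$ and $S=B(x_0,e^{-s})$ with $s$
large. Since $\psi_x^-(t)\ge t+\log|Df(x)|-\err(x)$, \eqref{outer} and
Lemma~\ref{step}(d) give inductively $S_k\subset B(x_{-k},e^{-(s+\lambda k)/2})$.
For large $s$ these balls miss $\C$, so $\hat x$ is regular.

For the converse, suppose that almost every $\hat x$ is regular and that
$\lambda(\mu)=0$. By Lemma~\ref{known}, it is enough to reach a contradiction.

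\smallskip\noindent\emph{Step 1: distortion on average.}
We first deal with $\partial I$. Suppose that $k$ is large and $S_k$ contains an
endpoint of $I$. Then $x_{-k-1}$ is close to a preimage $z\in\C\cup\partial I$ of
this endpoint, and $[x_{-k-1},z]\subset S_{k+1}$. By regularity,
$z\in\partial I$. By induction $x_{-j}\to\partial I$, which has probability zero.
Thus, almost surely, no $S_k$ meets $\C\cup\partial I$ if $S$ is a small open
interval, and then each $f^k:S_k\to S$ is a diffeomorphism. By Egorov's theorem
there is a set $A$ with $\hat\mu(A)>0$ on which this holds for all open
$S\ni x_0$ below a fixed length, and on which $\sup_k|S_k|\to0$ uniformly as
$|S|\to0$.

Let $S$ be a short open interval and let $E\subset A\cap\{x_0\in S\}$ have
positive measure. For $\hat x\in E$, let $\tau$ be the $j$-th return time to $E$
under $\hat f^{-1}$, and put
\[
\gamma=\log|Df^\tau(x_{-\tau})|,\qquad\Lambda=\sum_{k=1}^\tau\omega(S_k).
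\]
We claim that for each $\zeta>0$, if $|S|$ is small enough, then
\begin{equation}\label{average}
\int_E\gamma\,d\hat\mu=0,\qquad\int_E\Lambda\,d\hat\mu\le2j\zeta\,\mu(S).
\end{equation}
By Kac's theorem, the points $\hat f^{-k}\hat x$ with $\hat x\in E$ and
$1\le k\le\tau$ cover $\hat I$ exactly $j$ times, modulo null sets. So the first
integral is $j\lambda(\mu)$. For the second, invariance gives
$\mu(S_k)\le\mu(S)$. Hence $z\in S_k$ implies $\mu([x_{-k},z])\le\mu(S)$. For
fixed $z$, the set of $y$ with $\mu([y,z])\le\mu(S)$ has measure at most
$2\mu(S)$. Lemma~\ref{cross} and Fubini's theorem now bound the integral by
$2j\mu(S)\int\varphi$.

\smallskip\noindent\emph{Step 2: an iterate close to a translation.}
Let $\theta=10^{-4}$. Take $\Lambda_0$ and $R\ge400$ as in the Koebe Principle,
with $e^\theta(R-1)\ge R+1$. Put $C=(R^2+1)/\hat\mu(A)$, and choose $\zeta$ with
\[
2C\zeta(1+\Lambda_0^{-1})\le\theta,\qquad1680\,C\zeta<\log2.
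\]
Partition $\R$ into intervals $J$ of a very small length $r$. Each point lies in
at most $R^2+1$ of the intervals $R^2J$. So for some $J$, the sets $S=R^2J$ and
$E=A\cap\{x_0\in J\}$ satisfy $0<\mu(S)\le C\hat\mu(E)$. Put $Q=RJ$. We use
\eqref{average} with $j=1$, and write $\mathbb P,\mathbb E$ for normalised
measure and mean on $E$. Then $\mathbb E\Lambda+\mathbb P(\Lambda>\Lambda_0)\le\theta$.

We cannot have $S_\tau\supset S$, since $f^\tau$ would then map $S$ injectively
into itself, making $S$ a homterval of positive measure. So $S_\tau$ has an
endpoint within $(R^2+1)r/2$ of $x_{-\tau}$, and \eqref{metric} gives
$\gamma\ge-\Lambda-1$. If $\Lambda\le\Lambda_0$, we even have
$\gamma\ge-2\theta$. Otherwise $|Df^\tau|<e^{-\theta}$ on $Q_\tau$, which forces
$Q_\tau\supset Q$, and this is impossible for the same reason. Therefore
$\mathbb E\gamma^+=\mathbb E\gamma^-\le3\theta$, and the set
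\[
E_1=\{\hat x\in E:\ \Lambda\le\Lambda_0,\ \gamma\le12\theta\}
\]
has $\mathbb P(E_1)\ge\frac12$.

Let $p$ be the \emph{smallest} value of $\tau$ on $E_1$, and take a point of
$E_1$ where it is attained. For this point $\big|\log|Df^p|\big|\le13\theta$ on
$Q_p$, and $x_{-p},x_0\in J$. Hence $Q_p\supset\frac R2J$ and
$f^p(\frac R4J)\subset\frac R2J$. So $\Phi=f^{2p}$ satisfies
\[
|D\Phi-1|\le\tfrac1{100}\ \text{ on }\tfrac R4J,\qquad
\Delta(y):=|\Phi(y)-y|\le4r\ \text{ on }J.
\]

\smallskip\noindent\emph{Step 3: expansion at the scale of the translation.}
Since $\mu$ is non-atomic and ergodic, $\Delta>0$ at $\mu$-almost every point.
Choose a maximal set $Y\subset J\cap\{\Delta>0\}$ for which the balls
$B(y,\Delta(y)/4)$ are disjoint. As $\Delta$ is $\frac1{100}$-Lipschitz, the
balls $B(y,\Delta(y))$, $y\in Y$, cover $J\cap\{\Delta>0\}$. For the same reason
no point lies in more than $60$ of the balls $B(y,10\Delta(y))\subset\frac R4J$.
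So there is $y\in Y$ such that, with $\Delta=\Delta(y)$,
\[
S'=(y-10\Delta,y+10\Delta),\qquad E'=E_1\cap\{|x_0-y|\le\Delta\},
\]
we have $0<\mu(S')\le120\,C\hat\mu(E')$. By symmetry assume $\Phi(y)>y$. Then
$0.9\Delta\le\Phi(z)-z\le1.1\Delta$ on $S'$.

Let $\hat x\in E'$ and let $n$ be its seventh return time to $E'$. By the choice
of $p$ we have $n\ge7p$. Put $w_i=\Phi^i(x_{-n})$. Then $w_0,\dots,w_5\in S'$ and
$x_0<w_3$.

Suppose that $f^n$ is injective on $[w_0,w_2]$. Then $H=f^{n-6p}$ is injective on
$[w_3,w_5]$. It commutes with $\Phi$ and sends $w_3$ to $x_0$, so it maps
$[w_3,w_4]$ onto $[x_0,\Phi(x_0)]\subset[y-\Delta,w_4)$. For $z\in[w_3,w_4]$,
the interval $[z,\Phi(z)]$ is mapped injectively by $H$ onto
$[H(z),\Phi(H(z))]$. Some $\Phi^i$, $i\ge0$, maps this injectively onto an
interval $[z',\Phi(z')]$ with $z'\in[w_3,w_4]$. Repeating this, we see that
$[w_3,w_4]$ is a homterval, and hence so is $[w_0,w_1]$. By Lemma~\ref{known}
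this has probability zero.

So almost surely $S'_n\not\supset[w_0,w_2]$, whence
$\rho_{S'_n}(x_{-n})\ge1/(2.2\Delta)$. On the other hand
$\rho_{S'}(x_0)\le2/(9\Delta)$. By \eqref{metric}, the functions $\gamma$ and
$\Lambda$ associated with $S'$, $E'$ and $j=7$ satisfy $\gamma\ge\log2-\Lambda$.
Now \eqref{average} yields
$0\ge(\log2-1680\,C\zeta)\hat\mu(E')>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $h(\C_f)=\C_g$, the conjugacy matches the regular backward orbits of $f$
with those of $g$. Apply Proposition~\ref{regular} and Lemma~\ref{known}.
\end{proof}

\subsection*{Examples}
We use the following facts from \cite[Chapters II and IV]{MS}, here and in
Section~\ref{pointwise}. An analytic map has no wandering intervals. If its
Schwarzian derivative is negative, then each periodic orbit that is not
hyperbolic repelling attracts a critical point or an endpoint (Singer's
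theorem). Maps with the same kneading data and no homtervals are conjugate.

\begin{proof}[Proof of Proposition \ref{sharp}]
The map $\varsigma(t)=\sin^2(\pi t/2)$ conjugates the piecewise affine map with
three full branches and slopes $\pm3$ to $f$. So each invariant measure of $f$
supported in $(0,1)$ has exponent $\log3$.

(a) We adapt Denjoy's construction. Let $\mathcal R$ be the rotation of $[0,1)$
by an irrational angle $\vartheta$. Replace each point $\mathcal R^{-n}(0)$,
$n\ge1$, by an interval $I_n$ of length $l_n$ proportional to
$1/(n\log^2(n+1))$. Do this so that the $I_n$ are the gaps of a Cantor set $\K$
of length zero with convex hull $[a,b]\subset(0,1)$.

Let $G$ be induced by $\mathcal R$ on $\K$, and let it map $I_{n+1}$ onto $I_n$
with derivative $1+(l_n/l_{n+1}-1)\chi$. Here $\chi$ is a fixed smooth bump
function of mean $1$, positive inside the interval and rescaled to $I_{n+1}$.
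Since $l_n/l_{n+1}-1=O(l_n^\alpha)$ for each $\alpha<1$, $G$ is increasing and
$C^{1+\alpha}$ on both components of $[a,b]\setminus I_1$, with $DG=1$ on $\K$.

We have $G(a)>a$ and $G(b)<b$, and $G$ sends the left and right endpoints of
$I_1$ to $b$ and $a$. So $G$ extends to a map of $[0,1]$ with three full
$C^{1+\alpha}$ branches, with both turning points in $I_1$ and with $|DG|>1$ off
$\K$. We take $|DG|$ constant near $0$, near $1$ and near each turning point.

If $G$ is monotone on $W$, then $|GW|-|W|=\int_W(|DG|-1)$. This is bounded below
in terms of a lower bound for $|W|$, so $G$ has no homtervals. Hence
$g=\varsigma\circ G\circ\varsigma^{-1}$ is conjugate to $f$, and it has the
stated smoothness. Lebesgue measure on the circle lifts to a non-atomic ergodic
measure $\mu_{\K}$ on $\K$. Its exponent is $0$ for $G$, and that of
$\varsigma_*\mu_\K$ is $0$ for $g$.

(b) Let $g_t=f\circ\phi_t$, where
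$\phi_t(x)=((x-t)^3+t^3)/((1-t)^3+t^3)$. This polynomial has negative Schwarzian
derivative, three full branches (labelled $0,1,2$), and a critical point at $t$.
Define $t_1$ by $\phi_{t_1}(t_1)=\frac14$. For $t$ near $t_1$ the fixed points
$0$ and $1$ are repelling. At $t=t_1$ we have $g_t(t)=1$. For slightly smaller
$t$, the point $t$ lies in branch $0$, and $g_t(t)$ leaves branch $2$ after
finitely many steps.

The $G$-itinerary of $a$ begins with $0\,2^k0$, where $k\to\infty$ as
$\vartheta\to1$. So for $\vartheta$ near $1$, the intermediate value argument of
kneading theory gives $t<t_1$ whose $g_t$-itinerary is that of $a$. This
itinerary is not eventually periodic. By the facts above, $g=g_t$ is conjugate
to $G$ and to $f$, with $t$ corresponding to $a$.

Let $\hat x$ be a typical backward orbit for $\mu_\K$, and let $S$ be a
neighbourhood of $x_0$. Then $S$ contains the part of $\K$ lying over a short arc
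$V$ whose right endpoint is the rotation coordinate of $x_0$. Let $n$ be the
first time with $0\in\mathcal R^{-n}(V)$. Until then, the intervals over
$\mathcal R^{-k}(V)$ are monotone pull-backs of each other. At time $n$ we get
$[a,x_{-n}]\subset S_n$. So the corresponding backward orbit of $g$ is not
regular, and the exponent is $0$ by Proposition~\ref{regular} and
Lemma~\ref{known}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Points attracted to a hyperbolic attracting periodic orbit have $\beta=0$ and
$\lambda_+<0$. In this section we disregard points attracted to a periodic
critical point. Fix $\kappa$ and $b\ge b_0$, and let $\delta=e^{-b}$. For a given
point $x$ put
\[
\Psi_k^\pm=\max\{\psi_{x_k}^\pm,\,b\},\qquad
\Pi_n^\pm=\Psi_0^\pm\circ\dots\circ\Psi_{n-1}^\pm:[b,\infty)\to[b,\infty).
\]
The functions $\Pi_n^\pm$ are non-decreasing, convex and $1$-Lipschitz. Their
values measure the size of pull-backs, and their slopes count critical points.

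\begin{lemma}\label{model}
The following hold, uniformly in $x$.
\begin{itemize}
\item[(a)] $b+\log^+|Df^n(x)|\le\Pi_n^+(b)\le\Pi_n^-(b)+4\kappa n+O(1)$.
\item[(b)] If $W\ni x$ is an interval with $f^kW\subset B(x_k,\delta)$ for
$0\le k\le n$, then $\sigma_x(W)\ge\Pi_n^-(b)$.
\item[(c)] If $\delta'\le\delta$, then
$\Pi_n^-(b)\le-\log R_n(x,\delta')\le\Pi_n^+(b)+\log(\delta/\delta')$.
\end{itemize}
For $s\ge b$ and $0\le k<n$, let $T_k$ be the component of
$f^{-(n-k)}(B(x_n,e^{-s}))$ containing $x_k$.
\begin{itemize}
\item[(d)] If $\Pi_n^-$ has slope at least $\ell_-^{-N}$ at $s$, then
$T_k\subset B(x_k,\delta)$ for all $k$, and at most $N$ of the $T_k$ meet $\C$.
\item[(e)] If $\sigma_{x_k}(T_k)>b$ for all $k$, and at most $N$ of the $T_k$
meet $\C$, then $\Pi_n^+$ has slope at least $\ell_+^{-N}$ at $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\psi_x^+(s)\ge s+\log|Df(x)|$, the Lipschitz property and
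Lemma~\ref{step}(d). For (b), Lemma~\ref{step}(a) gives
$\sigma_{x_k}(f^kW)\ge\Psi_k^-(\sigma_{x_{k+1}}(f^{k+1}W))$. This also proves the
first inequality in (c).

Define $s_n^\pm=s$ and $s_k^\pm=\Psi_k^\pm(s^\pm_{k+1})$. For $s=b$,
\eqref{inner} shows that each of the balls $B(x_k,e^{-s_k^+}\delta'/\delta)$ is
mapped into the next. This gives the second inequality in (c).

The slope of $\Pi_n^\pm$ at $s$ is the product of the slopes of $\Psi_k^\pm$ at
$s_{k+1}^\pm$, and each of these is $0$, $1/\ell_c$ or $1$. In (d) no factor is
$0$, so $s_k^-=\psi_{x_k}^-(s_{k+1}^-)\ge b$, and
$T_k\subset B(x_k,e^{-s_k^-})$ by \eqref{outer}. By Lemma~\ref{step}(c), each
$T_k$ that meets $\C$ contributes a factor at most $1/\ell_-$. In (e),
\eqref{inner} gives $B(x_k,e^{-s_k^+})\subset T_k$. Hence $s_k^+>b$ and no factor
is $0$. By Lemma~\ref{step}(c), a factor $1/\ell_c$ occurs only if $c\in T_k$.
\end{proof}

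Parts (a) and (c) give
\begin{equation}\label{beta}
\Big|\beta(x)-\limsup_n\tfrac1n\Pi_n^\pm(b)\Big|\le4\kappa .
\end{equation}

\begin{lemma}\label{slow}
We always have $\beta(x)\ge\max\{\lambda_+(x),0\}$, with equality if $x$ is slowly
recurrent.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{beta} and Lemma~\ref{model}(a). Let $x$ be
slowly recurrent, let $\lambda'>\max\{\lambda_+(x),0\}$, and put
$W=B(x,e^{-(\lambda'+4\kappa)n})$. For large $n$, Lemma~\ref{step}(b),(d) give
inductively $|f^kW|\le e^{-\kappa n}<d(x_k)$ for all $k\le n$. So
$\beta(x)\le\lambda'+4\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Objects associated with $g$ carry a tilde. Suppose that the first implication
fails, so that there are points $x^i$ with $\beta_f(x^i)>\eps$ and
$\beta_g(h(x^i))\to0$. Choose $\delta_i\to0$, and then $n_i\to\infty$ with
$\log(1/\delta_i)=o(n_i)$, such that
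\[
-\log R_{n_i}(x^i,\delta_i)>\eps n_i,\qquad
-\log\tilde R_{n_i}(h(x^i),\delta_i)=o(n_i).
\]
By Lemma~\ref{model}(a),(c), for any fixed $\kappa,b,\tilde\kappa,\tilde b$ we
have, along the orbits of $x^i$ and $h(x^i)$,
\begin{equation}\label{gap}
\Pi^-_{n_i}(b)\ge(\eps-4\kappa-o(1))n_i,\qquad
\tilde\Pi^+_{n_i}(\tilde b)\le(4\tilde\kappa+o(1))n_i.
\end{equation}
Passing to a subsequence, let $\frac1{n_i}\sum_{m<n_i}\delta_{x^i_m}$ converge to
an invariant measure $\mu$. The pointwise exponents $\lambda_f(x)$ and
$\lambda_g(h(x))$ exist $\mu$-almost everywhere. Let $H=\{\lambda_f>0\}$. By
ergodic decomposition, Theorem~\ref{t1} and the assumption on periodic points,
$\lambda_g\circ h>0$ almost everywhere on $H$.

We now fix the constants. Let $\kappa=\eps/16$, and choose $N$ with
$M\ell_-^{-N}\le\eps/4$. Choose $\gamma>0$ with
$\mu(H\cap\{\lambda_g\circ h\le\gamma\})\le\eps/(8M)$. Consider the continuous
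function
\[
\Gamma=\max_{0\le k\le L}\ \sum_{j<k}\max\{\log|Df|,-t\}\circ f^j,
\qquad0\le\Gamma\le ML.
\]
By the ergodic theorem we can choose $t$, and then $L$, so large that
$\int_{I\setminus H}\Gamma\,d\mu\le\eps L/4$. Choose $\tilde\kappa$ with
\begin{equation}\label{choice}
4\tilde\kappa<\tilde\ell_+^{-N}\gamma\eps/(8M),
\end{equation}
and let $\tilde b=\tilde b_0$. Take $b\ge b_0$ so large that
$b(1-1/\ell_-)\ge t$ and $h(B(x,e^{-b}))\subset B(h(x),e^{-\tilde b-1})$ for all
$x$. Finally, take $\tilde s\ge\tilde b$ with
$B(h(x),e^{-\tilde s})\subset h(B(x,e^{-b-ML}))$ for all $x$.

For the orbit of $x^i$, call $m$ \emph{good} if $\Pi_m^-$ has slope at least
$\ell_-^{-N}$ at $b+ML$. Let $\nu\le\mu$ be a limit of the measures
$\frac1{n_i}\sum\delta_{x_m^i}$, where the sum is over good $m<n_i$. Put
$p_m=\Pi_m^-(b)$, a non-decreasing sequence. By the choice of $b$ we have
$\psi_x^-(s)\le s+\max\{\log|Df(x)|,-t\}$ for $s\ge b$. Hence
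$p_{m+L}\le\Pi_m^-(b+\Gamma(x_m^i))$. By convexity, $p_{m+L}-p_m$ is at most
$\Gamma(x_m^i)$ if $m$ is good, and at most $\eps L/4$ otherwise. Summing over
$m<n_i$ and using \eqref{gap}, we get
\[
\tfrac34\eps L\le\int\Gamma\,d\nu+\tfrac14\eps L
\le ML\,\nu(H)+\tfrac12\eps L.
\]
So $\nu(H)\ge\eps/(4M)$, and therefore
\begin{equation}\label{mass}
\int\max\{\lambda_g\circ h,0\}\,d\nu\ge\gamma\eps/(8M).
\end{equation}

Let $m$ be good. Apply Lemma~\ref{model}(d) to $f$, transport the pull-backs by
$h$, and apply Lemma~\ref{model}(e) to $g$. This shows that $\tilde\Pi_m^+$ has
slope at least $\tilde\ell_+^{-N}$ at $\tilde s$. The sequence
$\tilde p_m=\tilde\Pi_m^+(\tilde b)$ is non-decreasing, with bounded increments.
By Lemma~\ref{model}(a) and convexity, for every $k\ge1$ and every good $m$,
\[
\tilde p_{m+k}-\tilde p_m\ge
\tilde\ell_+^{-N}\big(\log^+|Dg^k(h(x_m^i))|-\tilde s\big).
\]
The sum of the left side over all $m<n_i$ is at most $k\,\tilde p_{n_i+k}$. So
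\eqref{gap} gives
\[
4\tilde\kappa\ge\tilde\ell_+^{-N}\,\frac1k\int
\big(\log^+|Dg^k\circ h|-\tilde s\big)\,d\nu.
\]
Letting $k\to\infty$ and using \eqref{mass}, we contradict \eqref{choice}. This
proves the first implication.

If $\mu\in\M$ and $\lambda(\mu)>\eps$, then $\beta_f>\eps$ almost everywhere by
Lemma~\ref{slow}. Moreover $\lambda(h_*\mu)>0$, so $h_*\mu$-almost every point is
slowly recurrent. At a typical point, Lemma~\ref{slow} gives
$\lambda(h_*\mu)=\beta_g>\eps'$.
\end{proof}

\section{Pointwise Lyapunov exponents}\label{pointwise}

The next lemma is due to Przytycki \cite[Lemma 1]{P}.

\begin{lemma}\label{return}
There is $K>1$ with the following property. If $c\in\C$, $n\ge1$,
$x,x_n\in B(c,r)$, and $x$ is not attracted to a hyperbolic attracting periodic
orbit, then $r\ge K^{-n}$.
\end{lemma}

\begin{proof}
If $K$ is large and $r<K^{-n}$, then $|Df^n|\le\frac14$ on $B(c,2r)$. So $f^n$
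is a contraction of this ball into itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By symmetry it suffices to consider
$X=\{x:\lambda_+^f(x)\le0<\lambda_+^g(h(x))\}$. On $X$, both $\beta_g\circ h$ and
$\beta_f$ are positive, by Lemma~\ref{slow} and Theorem~\ref{t2}. By
Lemma~\ref{slow} again, no point of $X$ is slowly recurrent. It remains to show,
for each $\eps>0$, that $X^\eps=X\cap\{\beta_f>\eps,\ \beta_g\circ h>\eps\}$ and
$h(X^\eps)$ have dimension zero.

Fix $\theta\in(0,1)$. Let $X_n$ be the set of $x\in X$ with
$|Df^k(x)|\le e^{\theta n}$ for all $k\le n$. Each $x\in X$ lies in $X_n$ for all
large $n$. Call $k<n$ a \emph{close return} of $x\in X_n$ if
$d(x_k)\le e^{-\theta n}$. By Lemma~\ref{return}, the number of close returns is
bounded independently of $x$ and $n$. The \emph{type} of $x$ consists of:
\begin{itemize}
\item the element containing $x$ of a fixed partition of $\R$ into intervals of
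length $e^{-4\theta n}$;
\item the close returns $k$, and for each of them the nearest critical point,
the side of it on which $x_k$ lies, and the integer part of
$\min\{-\log d(x_k),3Mn\}$.
\end{itemize}
For large $n$ there are at most $e^{5\theta n}$ types.

Let $x,x'$ have the same type and put $T=[x,x']$. We claim that
$|f^kT|\le e^{-\theta n}$ for all $k\le n$, if $n$ is large. Let $k_*$ be the
first close return at which the recorded integer is $\lfloor3Mn\rfloor$, or
$k_*=n$ if there is none. For $k\le k_*$ we show inductively that $f^k$ is
monotone on $T$ and $|f^kT|\le e^{-2\theta n}$.

Suppose this holds up to some $k<k_*$. Then $f^kT$ misses $\C$ and
$|f^kT|\le2d(x_k)$. If $k$ is not a close return, this follows from the bound on
the length. If it is, it follows from the equality of types. So
Lemma~\ref{step}(b),(d) with $\kappa=\theta/3$ give
\[
|f^{k+1}T|\le|T|\,|Df^{k+1}(x)|\,e^{2\kappa n+O(1)}\le e^{-2\theta n}.
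\]
If $k_*<n$, then $|f^{k_*}T|\le2e^{1-3Mn}$, and the remaining iterates expand by
at most $e^{Mn}$. This proves the claim.

So the convex hull $W$ of the points of any one type has
$|f^kW|\le e^{-\theta n}$ for $k\le n$. Apply \eqref{beta} and
Lemma~\ref{model}(b) with $\kappa=\eps/10$. Each $x\in X^\eps$ lies, for
infinitely many $n$, in such a hull with $|W|\le2e^{-\eps n/2}$. Hence $X^\eps$
has Hausdorff dimension at most $10\theta/\eps$. The intervals $g^k(hW)$, $k\le n$,
are uniformly short too, so the same argument applies to $h(X^\eps)$. Now let
$\theta\to0$.
\end{proof}

For $C^2$ maps, negative exponents cause no trouble at slowly recurrent points.
If $\lambda_+(x)<0$ at such a point, then Lemma~\ref{step}(b) shows that $x$ lies
in a homterval. As there are no wandering intervals \cite[Chapter IV]{MS}, $x$
is attracted to a periodic orbit. So the full conjecture of \cite{BL} holds in
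the setting of Theorem~\ref{t2} when both maps are $C^2$ and both orbits are
slowly recurrent.

\subsection*{The counterexample}
The idea is as follows. An orbit that passes very close to a quadratic critical
point loses half of the expansion that it will gain while it shadows the
critical orbit. We let the critical orbit expand first quickly and then very
slowly. The upper exponent is positive if the quick part supplies more than half
of the expansion, and this is not a topological condition.

We describe the combinatorics by the tent maps $\T_s(x)=s\min\{x,1-x\}$, with
$1.9<s<2$. Put $c=\frac12$, $v=\T_s(c)$ and $\xi_n(s)=\T_s^n(v)$. Recall that
every interval has an iterate containing the core $[\T_s(v),v]$, within a time
bounded in terms of its length.

A \emph{connection} from a periodic orbit $P\ne\{0\}$ to a periodic orbit $Q$ is
a full orbit $(w_j)_{j\in\mathbb Z}$ whose closure misses $c$, such that
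$w_j\to P$ as $j\to-\infty$ and $w_j\in Q$ for $j\ge0$. There are countably many
possible itineraries of connections. Each is realised on an open set of slopes,
on which $w_j$ depends continuously on $s$. The parameter estimate in the next
proof is standard, see \cite{BM}.

\begin{lemma}\label{generic}
For a residual set of $s\in(1.9,2)$:
\begin{itemize}
\item[(a)] $c$ is not periodic, but $|\T_s^p(c)-c|<2^{-p^2}$ for infinitely many
$p$;
\item[(b)] for every connection there are arbitrarily large $m$ such that
$|\xi_N-w_{-m}|<2^{-m^2}$ for some $N\le m^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Where the derivatives exist, $|\xi_1'|\ge0.9$ and
$|\xi_{n+1}'|\ge1.9|\xi_n'|-\frac12$. So $|\xi_n'|\to\infty$ uniformly. Hence
the slopes with periodic $c$ form a countable dense set, and (a) follows from
Baire's theorem.

For (b), let $U$ be a parameter interval on which a given connection exists. By
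Baire's theorem it is enough to find $N$ such that $\xi_N=w_{-m}$ has a solution
in $U$ for arbitrarily large $m$.

First, $v$ lands on $P$ for some $s_0\in U$. Otherwise each iterated preimage
$y$ of $P$ would continue to a continuous function on $U$ that is never equal to
$c$. Choose $n$ and $s_1,s_2\in U$ with $\xi_n(s_1)\ne c=\xi_n(s_2)$. The
preimages of $P$ are dense, so we can take $y(s_1)$ strictly between
$\xi_n(s_1)$ and $c$. Then $\xi_n-y$ changes sign on $U$, a contradiction.

For large $N$ we thus have $\xi_N(s_0)=q(s_0)$ for a point $q$ of $P$, and
$|\xi_N'(s_0)|>|q'(s_0)|$. So $\xi_N-q$ changes sign at $s_0$. As $w_{-m}\to q$
along an arithmetic progression of $m$, the intermediate value theorem gives the
required solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $s$ close to $2$ as in Lemma~\ref{generic}. By (a), $c$ is recurrent and not
eventually periodic. The families $4ax(1-x)$ and $a'\sin\pi x$ are full, that is,
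they realise every unimodal kneading sequence \cite[Section II.4]{MS}. So they
contain maps $f$ and $g$ with the kneading sequence of $\T=\T_s$. By the facts
recalled before the proof of Proposition~\ref{sharp}, both are conjugate to $\T$
and have only hyperbolic repelling periodic orbits. We use the same letters for
corresponding points and sets of the three maps. The letter $F$ stands for either
$f$ or $g$, and lengths are measured for $F$ unless we write $|\cdot|_\T$. Let
$\chi_F(P)$ be the exponent of a periodic orbit $P$, and put
$\varrho(P)=\chi_g(P)/\chi_f(P)$.

\smallskip\noindent\emph{Step 1: choice of periodic orbits.}
For $4x(1-x)$, all periodic orbits other than $\{0\}$ have exponent $\log2$. For
$\sin\pi x$, the interior fixed point $q<\frac34$ has multiplier of modulus
$\pi\sqrt{1-q^2}>2$. The orbit with itinerary $(110^n)^\infty$ passes $0$ at
distance $\asymp\pi^{-n}$, and so passes $c$ at distance $\asymp\pi^{-n/2}$. Its
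exponent therefore tends to $\frac12\log\pi<\log2$ as $n\to\infty$. Since
$a,a'\to1$ as $s\to2$, we may assume that there are periodic orbits
$P_1,P_2\ne\{0\}$ with $\varrho(P_1)>1>\varrho(P_2)$.

Next we find periodic orbits $Q_k$ with $\chi_f(Q_k),\chi_g(Q_k)\to0$. Fix
$\kappa$ and a small $\delta>0$. Let $p$ be large and as in
Lemma~\ref{generic}(a), and put $W=[c,\T^p(c)]$. The first $n$ with
$|\T^nW|_\T\ge\delta$ satisfies $n\ge p^2/2$. For some $t$ bounded in terms of
$\delta$ we have $\T^{n+t}W\supset W$, so $W$ contains a fixed point $q$ of
$\T^{n+t}$. By Lemma~\ref{return}, $|W|\ge K^{-p}$. By Lemma~\ref{step}(b),(d),
$|DF^n(q)|\le K^pe^{2\kappa n+O(1)}$. So both exponents of $q$ are at most
$3\kappa$ when $p$ is large.

If $\varrho(Q_k)\le1$ for infinitely many $k$, let $P=P_1$. Otherwise let $P=P_2$
and interchange the names $f$ and $g$; the rest of the proof applies to either
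order. After passing to a subsequence, there is $\eps>0$ with
\begin{equation}\label{ratio}
\varrho(Q_k)\le(1-\eps)\varrho(P)\quad\text{for all }k.
\end{equation}
There is a connection from $P$ to each $Q_k$, because preimages of $Q_k$
accumulate on $P$ and $c$ is not eventually periodic.

\smallskip\noindent\emph{Step 2: one passage near $c$.}
Fix $Q=Q_k$ and a connection from $P$ to $Q$. Let $m\to\infty$ through the values
given by Lemma~\ref{generic}(b). All error terms may depend on the connection.
Put
\[
n=m+\big\lfloor(1+\eps)m\,\chi_f(P)/\chi_f(Q)\big\rfloor,\qquad
v_j=F^j(v),\qquad L_j=\log|DF^j(v)|.
\]
For $j\le N$, Lemma~\ref{return} gives $d(v_j)\ge K^{-N-1}$, so
$L_j=O(N^2)=o(m)$. For $N\le j\le n$, the distance from $v_j$ to $w_{j-N-m}$
tends to $0$ uniformly. Therefore, uniformly for $0\le j\le n$,
\begin{equation}\label{Lj}
L_j=\chi_F(P)\min\{j,m\}+\chi_F(Q)\max\{j-m,0\}+o(m).
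\end{equation}

Fix $\delta>0$, independent of $m$, with the following property. Any interval
having an iterate of $\T$-length at most $\delta$ is much shorter than the
distance from $c$ to the connection, and short enough for Lemma~\ref{step} with
$\kappa=\frac12$. Let
\[
Z=\{z>c:\ \delta/2\le|\T^{n+1}[c,z]|_\T\le\delta\}.
\]
For $z\in Z$ put $U_j=F^j[v,F(z)]$. For $N\le j\le n$, these intervals stay at a
definite distance from $c$, and $|U_j|_\T\le\delta s^{j-n}$. So the oscillations
of $\log|DF|$ on them add up to $o(m)$, and $\log|U_N|=-L_n+o(m)$. For $j<N$,
Lemma~\ref{step}(b) gives $|U_j|\le e^{O(N^2)}|U_N|$. This is exponentially small
in $m$, even relative to $d(v_j)$.

Hence $F^n$ is a diffeomorphism on $U_0$, with $\log|DF^j|=L_j+o(m)$ there for
$j\le n$, and $\log|U_0|=-L_n+o(m)$. The critical point is quadratic, so
$|DF(z)|\asymp|U_0|^{1/2}$. We conclude that
\begin{equation}\label{passage}
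\log|DF^{j+1}(z)|=L_j-\tfrac12L_n+o(m)\qquad(z\in Z,\ 0\le j\le n).
\end{equation}
The interval $Z$ tends to $c$ as $m\to\infty$, and $|\T^{n+1}Z|_\T=\delta/2$.
Let $t\ge0$ be minimal with $c\in F^{n+1+t}(\operatorname{int}Z)$. Then $t=O(1)$,
and $F^{n+1+t}$ is a diffeomorphism on $\operatorname{int}Z$.

\smallskip\noindent\emph{Step 3: the point $x$.}
We construct nested compact intervals $X_k$ and times $\tau_k$ such that
$DF^{\tau_k}\ne0$ on $X_k$ and $c\in\operatorname{int}F^{\tau_k}(X_k)$. Start
with $X_0=[0,1]$ and $\tau_0=0$. Given $X_k$, apply Step 2 to $Q_k$. Take $m$ so
large that $Z\subset F^{\tau_k}(X_k)$, and that the error terms, $t$, $\tau_k$
and $\sup_{X_k}\big|\log|DF^{\tau_k}|\big|$ are all negligible compared with
$m$, for both maps. Let $\tau_{k+1}=\tau_k+n+1+t$. Let $X_{k+1}$ be a small
compact neighbourhood of the point of $X_k\cap F^{-\tau_k}(\operatorname{int}Z)$
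that $F^{\tau_{k+1}}$ sends to $c$.

Take $x\in\bigcap_kX_k$. Its orbit misses $c$ but accumulates on $c$, so it is
not attracted to a periodic orbit.

For $f$, \eqref{Lj} gives $L_n=(2+\eps)m\chi_f(P)+o(m)$. So for $0\le j\le n$,
\[
L_j-\tfrac12L_n\le\chi_f(Q_k)\,j-\tfrac12\eps m\chi_f(P)+o(m).
\]
By \eqref{passage}, $\log|Df^i(x)|\le\chi_f(Q_k)\,i$ for
$\tau_k<i\le\tau_{k+1}$. On the other hand, $\log|Df^i(x)|>0$ for
$i=\tau_k+n+1$. As $\chi_f(Q_k)\to0$, we get $\lambda_+^f(x)=0$.

For $g$, \eqref{ratio} gives $(n-m)\chi_g(Q_k)\le(1-\eps^2)m\chi_g(P)$. Hence
\[
L_m-\tfrac12L_n\ge\tfrac12\eps^2m\chi_g(P)-o(m).
\]
Using \eqref{passage} at the times $\tau_k+m+1$, we get
$\lambda_+^g(h(x))\ge\frac12\eps^2\chi_g(P)>0$.
\end{proof}

\end{document}
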